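# Minimal ω-Automata with the Product Bound of Finite Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automata over finite words can be combined by Boolean operations and minimized after every step, and no intermediate result exceeds the product of the sizes of the automata it was built from. We obtain this guarantee for infinite words. We define an automaton model for all ω-regular languages that has unique minimal automata and polynomial-time minimization. Deterministic parity automata, history-deterministic Büchi and co-Büchi automata, layered automata and saturated families of DFAs translate into it in polynomial time, and every Boolean combination of them has size at most the product of the translated sizes. Each Boolean operation takes time polynomial in its operands and its minimal result.

## 1 Introduction

Specifications of reactive systems are assembled from parts, so it is natural to assemble their automata in the same way. Over finite words this works very well. Deterministic finite automata (DFAs) can be minimized in polynomial time, and a Boolean combination of DFAs with $n_1,\dots,n_k$ states needs at most $n_1\cdots n_k$ states. We call the latter fact the *product bound*. Minimizing after every operation is a cornerstone of tools such as MONA [19].

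Over infinite words, the classical models do not support this approach. Abu Radi and Ehlers [1] proved that minimizing deterministic or history-deterministic Büchi automata is NP-hard even with transition-based acceptance. Beyond weak automata, this leaves only the history-deterministic co-Büchi automata of Abu Radi and Kupferman [2], which are not closed under complement. The conclusion drawn in [1] is that compositional reasoning needs a different kind of automaton.

Two lines of work offer candidates. The first extends [2] to all ω-regular languages, and has produced chains of co-Büchi automata [16], rerailing automata [14] and layered automata [12]. These have polynomial-time minimization, but Boolean operations are a problem. For chains, complement, union and intersection can each cause an exponential blow-up [15]. A layered automaton for the intersection of two one-state parity automata can be exponential in the number of priorities (Proposition 22).

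The second line represents a language through its ultimately periodic words. Saturated families of DFAs (FDFAs) have polynomial Boolean operations [4], but no polynomial-time minimization is known for them. Their canonical variants, like ω-semigroups, can be exponentially larger than a deterministic parity automaton [6, 12].

| Model | Minimization | Size for one DPW | Size for the intersection of two DPWs |
|---|---|---|---|
| (History-)deterministic parity | NP-complete [1] | linear | exponential [8, 11] |
| Layered automata | PTIME [12] | polynomial | exponential |
| ω-semigroups | PTIME | exponential | exponential |
| Saturated FDFAs | no PTIME algorithm known | polynomial [4] | polynomial [4] |
| **Signed automata** | **PTIME** | **polynomial** | **polynomial** |

*Table 1. Worst-case sizes, where DPW stands for deterministic parity automaton. The bold entries are new.*

In this paper, we obtain polynomial-time minimization and the product bound in one model. A *signed automaton* consists of strongly connected safety automata, each labeled as accepting or rejecting. The most specific one that eventually follows the input forever decides acceptance. We prove the following.

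1. Every ω-regular language has a unique minimal signed automaton, and signed automata can be minimized in polynomial time (Theorem 9, Corollary 13).
2. Every Boolean combination of $k$ layered automata with $n_1,\dots,n_k$ states has a signed automaton with at most $n_1\cdots n_k$ states. A DPW with $n$ states and $d$ priorities may be used as an operand of size $dn$, and a history-deterministic Büchi or co-Büchi automaton as one of size $2n$. A saturated FDFA contributes a quadratic factor (Theorems 17 and 18).
3. Evaluating such a combination bottom-up takes time polynomial in the input and in the largest *minimal* intermediate automaton (Corollary 19).
4. Equivalence checking and the analysis of Markov decision processes take polynomial time, and projection costs one exponential (Corollary 13, Theorems 20 and 21).

To our knowledge, no such product bound has been proved for a polynomial-time minimizable model of all ω-regular languages. One difference from DFAs remains. The bound refers to the automata with which a construction starts, and it fails if the operands are arbitrary signed automata (Proposition 23).

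We build on several known ideas. The comparison of components by their safe languages, and the argument of Lemma 3, come from [2]. In symbolic dynamics they correspond to Fischer covers and to the inclusion of irreducible sofic shifts [10, 22]. Our canonical automaton extends the Zielonka DAG of a Muller condition [17, 18, 23] to all ω-regular languages. The use of morphisms between components in Section 6 follows layered automata [12].

## 2 Preliminaries

### 2.1 Transition Systems and Languages

A *transition system* over a finite alphabet $\Sigma$ is a finite set of states with a partial deterministic transition function. We write $q\cdot x$ for the state reached from $q$ on the word $x$. If it is undefined, then $x$ *kills* $q$. The *safe language* $S(q)$ is the set of finite words that do not kill $q$. A *loop* at $q$ is a nonempty word $v$ with $q\cdot v=q$.

A *morphism* is a map $h$ between transition systems such that, whenever $q\cdot a$ is defined, $h(q)\cdot a$ is defined and equals $h(q\cdot a)$. In a product of transition systems, a transition exists if it exists in every coordinate. An *SCC* is a strongly connected component with at least one transition. We regard it as a transition system by deleting the transitions that leave it. A morphism maps each SCC into a single SCC.

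We write $[w\in L]\in\{0,1\}$ for the truth value of $w\in L$. We use the following classical facts [9].

- The ω-regular languages are closed under Boolean operations and letter-to-letter images. Each has finitely many residuals $u^{-1}L=\{w:uw\in L\}$.
- Two ω-regular languages with the same ultimately periodic words are equal.
- For every ω-regular $L$, there is a homomorphism $\varphi$ from $\Sigma^+$ to a finite semigroup such that $\varphi(v)=\varphi(v')$ implies $[uv^\omega\in L]=[uv'^\omega\in L]$ for all $u$.

A *leader* is a complete transition system $R$ with an initial state from which all states are reachable. We write $R(u)$ for the state reached on $u$. The leader *respects* $L$ if $R(u)$ determines $u^{-1}L$, and then $L_r$ denotes the residual at the state $r$. Since $(yz)^\omega=y(zy)^\omega$, we have

$$(yz)^\omega\in L_r\iff (zy)^\omega\in L_{r\cdot y}.\tag{1}$$

The residuals themselves form a leader $R_L$. For every leader $R$ respecting $L$, the map $r\mapsto L_r$ is a morphism onto $R_L$.

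Acceptance of Büchi, co-Büchi and parity automata is transition-based. A DPW with priorities $1,\dots,d$ accepts if the least recurring priority is even. A nondeterministic automaton is *history-deterministic* (HD) if its choices can be resolved from the prefix read so far in such a way that all words of its language are accepted.

### 2.2 Signed Automata

A *component* over a leader $R$ is a strongly connected transition system $C$ with at least one transition, together with a morphism $\lambda:C\to R$. The SCCs of $R$, with the inclusion map, are components, which we call *roots*.

A component $C$ *traps* an infinite word $w$ if there are a factorization $w=uw'$ and a state $c\in C$ such that $\lambda(c)=R(u)$ and no prefix of $w'$ kills $c$. The words trapped by $C$ form a co-Büchi language. Every word is trapped by a root.

For states of components over $R$, we write $c\preceq d$ if $\lambda(c)=\lambda(d)$ and $S(c)\subseteq S(d)$. We write $C\sqsubseteq D$ if $c\preceq d$ for some $c\in C$ and $d\in D$, and say that $C$ is *below* $D$ and $D$ is *above* $C$. We write $C\equiv D$ if both directions hold, and $C\sqsubset D$ if only $C\sqsubseteq D$ holds. By Lemma 3, $\sqsubseteq$ is inclusion of the sets of trapped words.

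**Definition 1.** Let $R$ be a leader, $\mathcal C$ a finite family of components over $R$ that contains the roots, and $\sigma:\mathcal C\to\{0,1\}$. A member $C$ of $\mathcal C$ *decides* $w$ if it traps $w$ and no member $D\sqsubset C$ does. The triple $\mathcal A=\langle R,\mathcal C,\sigma\rangle$ is a *signed automaton* if members that decide the same word have the same label. Its language $L(\mathcal A)$ consists of the words decided by a member with label 1. Its *size* is

$$|\mathcal A|=|R|+\sum_{C\in\mathcal C\text{ not a root}}|C|.$$

The language $L(\mathcal A)$ is ω-regular, and flipping all labels complements it. Which members trap $uw$ depends only on $R(u)$ and $w$, so $R$ respects $L(\mathcal A)$. Moving the initial state to $r$, and discarding everything over unreachable states, gives a signed automaton for $L(\mathcal A)_r$.

**Example 2.** Take a DPW as the leader. Let $\mathcal C$ consist of the distinct SCCs of its restrictions to the priorities $\ge i$, for all $i$. Give an SCC the label 1 if its least priority is even. Here $\sqsubseteq$ is inclusion of transition sets, and the members that trap a word $w$ form a chain. The least priority in the smallest of them is the least priority recurring in the run on $w$. Hence every ω-regular language has a signed automaton.

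## 3 Overview

Our starting point is that a language $L$ determines the label of every component, whether or not that component occurs in a given automaton. All sufficiently rich periodic paths through a component agree on membership in $L$, and we call their common verdict the *sign* of the component.

This allows us to define a canonical automaton from the top down (Section 4). We start with the roots of $R_L$. Below each component obtained so far, we add the maximal components of the opposite sign. Maximality forces each of them to occur in every signed automaton for $L$.

These maximal components are taken from an infinite set. Section 5 shows that, for a Boolean combination of signed automata, they are found among the SCCs of a few products. One algorithm therefore performs both minimization and Boolean operations, and it stores only components of the minimal result.

Bounding that result needs a further idea, because the product of two signed automata need not be a signed automaton. A component may have several runs on the same word, and a more specific component need not be compatible with all of them. In Section 6 we call a family *aligned* if each periodic run lifts along a morphism to a component of the correct sign. Aligned families are closed under products, and the usual automata give aligned families. The product bound then follows from the minimality theorem. The algorithm itself never has to maintain alignment.

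## 4 The Canonical Signed Automaton

### 4.1 Components and Their Signs

**Lemma 3.** Consider components over a common leader $R$.

1. If $C\sqsubseteq D$, then for every $c\in C$ there is $d\in D$ with $c\preceq d$, and $D$ traps every word that $C$ traps. The relation $\sqsubseteq$ is a preorder and is decidable in polynomial time.
2. Given $c\in C$ and a finite family $\mathcal D$, one can compute in polynomial time a *test loop* $v$ at $c$ with the following property. Whenever $R(u)=\lambda(c)$ and $c\cdot x=c$, the members of $\mathcal D$ that trap $u(vx)^\omega$ are exactly those above $C$.

*Proof.* (1) If $c\preceq d$ and $x\in S(c)$, then $c\cdot x\preceq d\cdot x$. Strong connectivity of $C$ gives the first claim, which implies the claim on trapped words and transitivity. Inclusion of safe languages is a reachability question in $C\times D$.

(2) Call a state $d$ *unwanted* if $\lambda(d)=\lambda(c)$ and $d$ lies in a member $D$ with $C\not\sqsubseteq D$. Start with a letter $y\in S(c)$. If an unwanted $d\in D$ survives $y$, then $c\cdot y\not\preceq d\cdot y$. So some word of length at most $|C||D|$ kills $d\cdot y$ but not $c\cdot y$, and we append it to $y$. Repeat this until all unwanted states are killed, and then return to $c$. This gives $v$.

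An infinite run on a suffix of $u(vx)^\omega$ that witnesses trapping starts each later copy of $vx$ in a state over $\lambda(c)$. That state cannot be unwanted. Conversely, $C$ traps the word, and so does every member above $C$. ∎

**Lemma 4.** Let $e$ be a state of a component, and let $t$ be a state of a transition system $T$ with $S(e)\subseteq S(t)$. There is $x\in S(e)$ such that $t\cdot x$ lies in an SCC $G$ of $T$, and all words of $S(e\cdot x)$ can be read from $t\cdot x$ inside $G$.

*Proof.* Choose $x\in S(e)$ so that the number of states reachable from $t\cdot x$ is minimal. For every $y\in S(e\cdot x)$, the state $t\cdot xy$ then reaches the same states as $t\cdot x$, including $t\cdot x$ itself. Moreover, $S(e\cdot x)$ contains a nonempty word. ∎

Let $L$ be ω-regular, and let $C$ be a component over a leader respecting $L$. For $b\in\{0,1\}$, a *$b$-witness* at $c\in C$ is a loop $v$ at $c$ such that

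$$[(vx)^\omega\in L_{\lambda(c)}]=b\quad\text{for all }x\in\Sigma^*\text{ with }c\cdot x=c.$$

Two states $c,d$ of components, possibly over different leaders respecting $L$, are *twins* if $L_{\lambda(c)}=L_{\lambda(d)}$ and $S(c)=S(d)$.

**Lemma 5.**

1. There is exactly one $b$ for which $C$ has a $b$-witness, and it has one at every state. We call $b$ the *sign* $\operatorname{sgn}_L(C)$.
2. Components that contain a pair of twins have the same sign. Equivalent components contain a pair of twins.
3. If the leader respects $L_1,\dots,L_k$ and $L=f(L_1,\dots,L_k)$ for a Boolean function $f$, then $\operatorname{sgn}_L(C)=f(\operatorname{sgn}_{L_1}(C),\dots,\operatorname{sgn}_{L_k}(C))$.
4. Let $\langle R,\mathcal C,\sigma\rangle$ be a signed automaton for $L$, and let $E$ be any component over $R$. If $C$ is minimal among the members of $\mathcal C$ above $E$, then $\operatorname{sgn}_L(E)=\sigma(C)$. In particular, $\sigma=\operatorname{sgn}_L$ on $\mathcal C$.

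*Proof.* We first construct a witness at $c$. Let $H$ be the image under $\varphi$ of the loops at $c$, which is a finite semigroup. Choose a loop $v$ for which $\varphi(v)H$ is minimal under inclusion. After replacing $v$ by a power, $e=\varphi(v)$ is idempotent.

Let $c\cdot x=c$, and let $y$ be a power of $vx$ such that $g=\varphi(y)$ is idempotent. As $y$ starts with $v$, we have $eg=g$. Thus $gH\subseteq eH$, and equality holds by minimality. Hence $e\in gH$, which gives $ge=e$. With $r=\lambda(c)$, equation (1) yields

$$y^\omega\in L_r\iff(vy)^\omega\in L_r\iff(yv)^\omega\in L_r\iff v^\omega\in L_r.$$

So $v$ is a witness. Witnesses can also be moved: if $c'\cdot s=c$ and $c\cdot t=c'$, then by (1) a $b$-witness $v$ at $c$ gives the $b$-witness $svt$ at $c'$.

Now suppose that $C$ has a $b$-witness, $D$ has a $b'$-witness, and $c\in C$ and $d\in D$ are twins. All pairs reachable from $(c,d)$ in $C\times D$ are twins. We may therefore assume that $(c,d)$ can be reached back from every pair reachable from it. Take a $b$-witness $v$ at $c$ and a $b'$-witness $v'$ at $d$. Both can be read from $(c,d)$, so they extend to loops $vy$ and $v'y'$ at $(c,d)$. By (1),

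$$b=[(vyv'y')^\omega\in L_{\lambda(c)}]=[(v'y'vy)^\omega\in L_{\lambda(d)}]=b'.$$

The case $C=D$ completes the proof of item 1. If $C\equiv D$, choose a $\preceq$-maximal state $c$ of $C$. By Lemma 3, $c\preceq d\preceq c'$ for some $d\in D$ and $c'\in C$. Maximality makes $c$ and $d$ twins. This proves item 2.

For item 3, let $v_i$ be a witness for $L_i$ at a common state. By (1), the loop $v_1\cdots v_k$ is a witness for every $L_i$, and hence for $L$.

For item 4, take a test loop $v$ at a state of $E$ for the family $\mathcal C$. Every word $u(vx)^\omega$ as in Lemma 3 is decided by $C$. So $v$ is a $\sigma(C)$-witness. ∎

For a loop $v$ at $r\in R$, let $Z(r,v)$ be the cycle of $|v|$ states that spells $v$, with its first state mapped to $r$. Its sign is $[v^\omega\in L_r]$. If $R(u)=r$, then a component traps $uv^\omega$ exactly if it is above $Z(r,v)$. Every ultimately periodic word can be written in this form.

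**Lemma 6.** Let $R$ respect $L$, and let $\mathcal C$ be a finite family over $R$ that contains the roots. Suppose that whenever $C\in\mathcal C$ traps an ultimately periodic word $w$, some member $D\sqsubseteq C$ traps $w$ and has sign $[w\in L]$. Then $\langle R,\mathcal C,\operatorname{sgn}_L\rangle$ is a signed automaton for $L$.

*Proof.* If $C$ decides such a word $w$, then $D\equiv C$, so $C$ has sign $[w\in L]$. The words decided by a member of sign 1 thus form an ω-regular language with the same ultimately periodic words as $L$. It therefore equals $L$. Likewise, the words decided by a member of sign 0 form the complement of $L$. ∎

### 4.2 The Main Construction

Let $R$ respect $L$. A component $C$ over $R$ becomes a component $C{\downarrow}$ over $R_L$ by composing $\lambda$ with $r\mapsto L_r$. This preserves signs, and $C\sqsubseteq D$ implies $C{\downarrow}\sqsubseteq D{\downarrow}$. The next lemma passes in the other direction.

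**Lemma 7.** Let $E$ be a component over $R_L$.

1. There is a component $E'$ over $R$ with $E'{\downarrow}\equiv E$. If $E$ is a root, then $E'$ can be chosen to be a root.
2. Let $\langle R,\mathcal C,\sigma\rangle$ be a signed automaton for $L$, and let $E\sqsubseteq C{\downarrow}$ with $C\in\mathcal C$. Then some member $D\sqsubseteq C$ satisfies $E\sqsubseteq D{\downarrow}$ and $\operatorname{sgn}_L(D)=\operatorname{sgn}_L(E)$.

*Proof.* (1) Choose $e\in E$ and $r\in R$ with $L_r=\lambda(e)$. Apply Lemma 4 to the state $(e,r)$ of $E\times R$. The resulting SCC $E'$ is a component over $R$ through its second coordinate. It contains a twin of a state of $E$, so $E'{\downarrow}\equiv E$.

If $E$ is a root, apply Lemma 4 to the state $r$ of $R$ instead. This gives a root $E'$ with $E\sqsubseteq E'{\downarrow}$. The map $r\mapsto L_r$ sends $E'$ into one SCC of $R_L$, which must be $E$. Hence also $E'{\downarrow}\sqsubseteq E$.

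(2) Choose $e\preceq c$ over $R_L$, and apply Lemma 4 to the state $(e,c)$ of $E\times C$. As in item 1, we obtain a component $G$ over $R$ with $G{\downarrow}\equiv E$, and now also $G\sqsubseteq C$. Let $D$ be a minimal member with $G\sqsubseteq D\sqsubseteq C$. It is minimal among all members above $G$. By Lemma 5, it has the sign of $G$, which is the sign of $E$. ∎

**Definition 8.** Let $Y$ be a component over $R_L$. An *exception* to $Y$ is a component over $R_L$ that is $\sqsubseteq$-maximal among all components below $Y$ whose sign differs from that of $Y$. The *essential* components form the smallest class that contains the roots of $R_L$ and is closed under $\equiv$ and under taking exceptions.

A component over $R_L$ is *reduced* if no two distinct states are twins. Roots are reduced. Being twins is compatible with transitions, so merging twins turns any component into an equivalent reduced one.

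If $C\equiv D$, then by Lemma 5 and strong connectivity, every state of either component has a twin in the other. Thus every $\equiv$-class has exactly one reduced member up to isomorphism, and its other members have more states.

We define $\mathcal A_L$ to have the leader $R_L$, one reduced component for each $\equiv$-class of essential components, and the labeling $\operatorname{sgn}_L$. The roots represent their own classes.

**Theorem 9.** For every ω-regular language $L$, the triple $\mathcal A_L$ is a signed automaton for $L$. Every signed automaton $\mathcal A$ for $L$ satisfies $|\mathcal A|\ge|\mathcal A_L|$, with equality only if $\mathcal A$ is isomorphic to $\mathcal A_L$.

*Proof.* Let $\mathcal A=\langle R,\mathcal C,\sigma\rangle$ be any signed automaton for $L$. One exists by Example 2. For every root $K$ of $R_L$, fix a root $K'$ of $R$ with $K'{\downarrow}\equiv K$.

Suppose that $Y\equiv C{\downarrow}$ with $C\in\mathcal C$. By Lemma 7, every component below $Y$ of the opposite sign lies below one of the finitely many components $D{\downarrow}$, where $D\sqsubseteq C$ is a member of the opposite sign. These components are themselves below $Y$. This has two consequences:

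- **(a)** Every exception to $Y$ is equivalent to $D{\downarrow}$ for a member $D\sqsubseteq C$.
- **(b)** Every component below $Y$ of the opposite sign lies below an exception to $Y$.

By induction using (a), every essential $Y$ descending from a root $K$ is equivalent to $C_Y{\downarrow}$ for some member $C_Y\sqsubseteq K'$. In particular, there are finitely many essential classes, and (b) holds for all of them.

We check the hypothesis of Lemma 6 for $\mathcal A_L$. Let an essential $Y$ trap an ultimately periodic word $w$, and let $Z\sqsubseteq Y$ be a cycle for $w$. Choose a minimal essential $D$ with $Z\sqsubseteq D\sqsubseteq Y$. If the signs of $Z$ and $D$ differed, then (b) would give an exception to $D$ above $Z$. It would be strictly below $D$, since equivalent components have equal signs. This contradicts minimality. So $D$ has sign $[w\in L]$, and $\mathcal A_L$ recognizes $L$.

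For the size, we have $|R|\ge|R_L|$, and distinct essential classes give distinct members $C_Y$. The only root below $K'$ is $K'$ itself. So if $Y$ is not equivalent to a root, then $C_Y$ is not a root, and it has at least as many states as the reduced form of $Y$. Summing gives $|\mathcal A|\ge|\mathcal A_L|$.

Equality forces $R\cong R_L$, forces every $C_Y$ to be reduced, and leaves no other non-root members. The labels then agree by Lemma 5. ∎

**Example 10.** Let $L$ be a Muller language, so that membership depends only on the set of recurring letters. Then $R_L$ has one state. Identify a nonempty set of letters with the one-state component that loops on them. Every component lies below its own set of letters and has the same sign as that set. The exceptions to a set are therefore its maximal subsets of the opposite sign, and $\mathcal A_L$ is the Zielonka DAG of $L$.

## 5 Computing Minimal Automata

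Let $\mathcal A_i=\langle R_i,\mathcal C_i,\sigma_i\rangle$ be a signed automaton for $L_i$, for $1\le i\le k$. Let $L=f(L_1,\dots,L_k)$, where $f$ is given as a Boolean circuit, and put $N=|\mathcal A_1|\cdots|\mathcal A_k|$.

Let $R$ be the reachable part of $R_1\times\dots\times R_k$. It respects $L$ and all $L_i$. For every choice of members $C_i\in\mathcal C_i$, restrict $C_1\times\dots\times C_k$ to the tuples whose image under $\lambda$ lies in $R$. The *product family* $\mathcal P$ consists of all SCCs of these systems.

Choosing roots in all coordinates yields exactly the roots of $R$. The states of all other members are distinct tuples with at least one coordinate outside the leaders. Hence $R$ and $\mathcal P$ together have size at most $N$.

A component over $R$ can also be viewed as a component over each $R_i$. By items 4 and 3 of Lemma 5, its sign for $L$ can therefore be computed in polynomial time.

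**Lemma 11.** For every component $E$ over $R$, there is $P\in\mathcal P$ with $E\sqsubseteq P$ such that every component $G$ with $E\sqsubseteq G\sqsubseteq P$ has the sign $\operatorname{sgn}_L(E)$.

*Proof.* Let $C_i$ be a minimal member of $\mathcal C_i$ above $E$, viewed over $R_i$. Fix $e\in E$, and choose $c_i\in C_i$ with $e\preceq c_i$ over $R_i$. Lemma 4, applied to $(c_1,\dots,c_k)$, gives an SCC $P$ of the product with $E\sqsubseteq P$.

If $E\sqsubseteq G\sqsubseteq P$, then $C_i$ is above $G$. It is minimal with this property, since every member above $G$ is above $E$. So $G$ and $E$ have the same sign for each $L_i$, and hence for $L$. ∎

**Theorem 12.** Emptiness of $L$ is decidable in time polynomial in the input and $N$. The automaton $\mathcal A_L$ is computable in time polynomial in the input, $N$ and $|\mathcal A_L|$.

*Proof.* If some member of $\mathcal P$ has sign 1, then a witness gives a word in $L$. Conversely, an ultimately periodic word in $L$ gives a cycle of sign 1, and Lemma 11 gives a member of sign 1. This decides emptiness.

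For $r,r'\in R$, the symmetric difference of $L_r$ and $L_{r'}$ is a Boolean combination of $2k$ signed automata whose sizes multiply to at most $N^2$. We can thus decide whether $L_r=L_{r'}$, and so compute $R_L$. By Lemma 7, the signs of its roots can be read off the roots of $R$.

We next compute the exceptions to a given component $Y$ over $R_L$. A *candidate* is an SCC of

$$\{(y,p)\in Y\times P:\lambda(y)=L_{\lambda(p)}\},\qquad P\in\mathcal P,$$

viewed over $R$ through its second coordinate. The candidates have at most $|Y|N$ states in total, and each candidate $G$ satisfies $G{\downarrow}\sqsubseteq Y$.

Let $E\sqsubseteq Y$ be arbitrary. Lemma 7 gives $E'$ over $R$ with $E'{\downarrow}\equiv E$. Take $P$ for $E'$ from Lemma 11. For a state $e\in E'$, choose $y\in Y$ and $p\in P$ with $e\preceq y$ over $R_L$ and $e\preceq p$ over $R$. Lemma 4, applied to $(y,p)$, yields a candidate $G$ with $E'\sqsubseteq G\sqsubseteq P$. Thus $E\sqsubseteq G{\downarrow}$, and $G$ has the sign of $E$.

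It follows that, up to equivalence, the exceptions to $Y$ are the maximal components among the $G{\downarrow}$ of the opposite sign. They can be computed in time polynomial in the input, $N$ and $|Y|$.

Starting with the roots of $R_L$, we compute the exceptions to each stored component, reduce them, and store those not equivalent to a stored component. The stored components are exactly those of $\mathcal A_L$, and each is processed once. ∎

For $k=1$ and $f$ the identity, Theorem 9 bounds the output by the input. Taking $k=2$ in the emptiness test decides inclusion. We conclude:

**Corollary 13.** Signed automata can be minimized in polynomial time. Their emptiness, inclusion and equivalence problems are decidable in polynomial time.

The semantic condition in Definition 1 is also easy to check.

**Proposition 14.** Whether a triple $\langle R,\mathcal C,\sigma\rangle$ is a signed automaton is decidable in polynomial time.

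*Proof.* Consider members $C,D$ with different labels, and the SCCs $G$ of $\{(c,d)\in C\times D:\lambda(c)=\lambda(d)\}$. We claim that $C$ and $D$ decide a common word exactly if, for some such $G$, no member above $G$ is strictly below $C$ or strictly below $D$.

Given such a $G$, a test loop for it yields a word decided by both. Conversely, if both decide $w$, then a pair of runs on a suffix of $w$ ends in some $G$. Every member above $G$ traps $w$, so none is strictly below $C$ or $D$. ∎

## 6 The Product Bound

### 6.1 Aligned Families

Let $R$ respect $L$, and let $\mathcal C$ be a finite family over $R$ that contains the roots. Let $v$ be a loop at a state $c$ of a member $C$. A *lift* of $(C,c,v)$ consists of

- a member $D$,
- a morphism $h:D\to C$ with $\lambda\circ h=\lambda$, and
- a state $d\in D$ with $h(d)=c$ at which some power of $v$ is a loop.

Note that $D\sqsubseteq C$ for every lift.

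**Definition 15.** The family $\mathcal C$ is *aligned* for $L$ if every such $(C,c,v)$ has a lift whose member has sign $[v^\omega\in L_{\lambda(c)}]$. We write $\mu(L)$ for the least size of an aligned family for $L$ over any leader, with size counted as in Definition 1.

An aligned family, labeled by signs, is a signed automaton for $L$. Indeed, an ultimately periodic word trapped by $C$ can be written as $uv^\omega$, where $v$ is a loop at some $c\in C$ with $\lambda(c)=R(u)$. A lift then supplies the member required by Lemma 6.

For products, we need lifts whose sign survives when they are restricted by the other coordinates.

**Lemma 16.** In an aligned family, every $(C,c,v)$ has a lift $(D,h,d)$ with the following property. Let $G$ be a component with a morphism $p:G\to D$ that commutes with $\lambda$. If a power of $v$ is a loop at some $g\in G$ with $p(g)=d$, then $\operatorname{sgn}_L(G)=[v^\omega\in L_{\lambda(c)}]$.

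*Proof.* Choose a lift in which $D$ is $\sqsubseteq$-minimal, regardless of its sign. We first show that every such $G$ has the sign of $D$.

Let $g\cdot v^j=g$ with $j\ge1$, let $z$ be a witness at $g$, and let $m$ be the size of the family. The word $y=zv^{jm}$ is a loop at $g$, and hence at $d$. Since $z$ is a witness, $[y^\omega\in L_{\lambda(d)}]=\operatorname{sgn}_L(G)$. By alignment, $(D,d,y)$ has a lift $(D_1,h_1,d_1)$ with $\operatorname{sgn}_L(D_1)=\operatorname{sgn}_L(G)$.

The states $d_1\cdot zv^{ji}$, for $0\le i\le m$, are defined, and $h_1$ maps all of them to $d$. Two of them coincide. So a power of $v$ is a loop at some $d_2\in D_1$ with $h_1(d_2)=d$, and $(D_1,h\circ h_1,d_2)$ is a lift of $(C,c,v)$. As $D_1\sqsubseteq D$, minimality gives $D_1\equiv D$. Hence $\operatorname{sgn}_L(G)=\operatorname{sgn}_L(D)$.

Finally, apply this to $G=Z(\lambda(c),v^j)$, where $v^j$ is a loop at $d$. It shows that $\operatorname{sgn}_L(D)=[v^\omega\in L_{\lambda(c)}]$. ∎

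**Theorem 17.** If $L$ is a Boolean combination of ω-regular languages $L_1,\dots,L_k$, then

$$|\mathcal A_L|\le\mu(L)\le\mu(L_1)\cdots\mu(L_k).$$

*Proof.* The first inequality follows from Theorem 9. For the second, let $L=f(L_1,\dots,L_k)$, and take smallest aligned families for the $L_i$. It suffices to show that their product family $\mathcal P$ is aligned for $L$.

Let $P\in\mathcal P$ be an SCC of $C_1\times\dots\times C_k$, and let $v$ be a loop at $c=(c_1,\dots,c_k)\in P$. Take lifts $(D_i,h_i,d_i)$ of $(C_i,c_i,v)$ from Lemma 16. A common power of $v$ is a loop at $d=(d_1,\dots,d_k)$. So $d$ lies in an SCC $G$ of $D_1\times\dots\times D_k$, and $G\in\mathcal P$.

The morphism $h_1\times\dots\times h_k$ maps $d$ to $c$, and therefore maps $G$ into the SCC $P$. This gives a lift of $(P,c,v)$. Applying Lemma 16 to the projection $G\to D_i$ yields

$$\operatorname{sgn}_{L_i}(G)=[v^\omega\in(L_i)_{\lambda(c_i)}].$$

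By item 3 of Lemma 5, $\operatorname{sgn}_L(G)=[v^\omega\in L_{\lambda(c)}]$. ∎

The bound is asymptotically tight. Let $L_i\subseteq\{a_1,\dots,a_k,b\}^\omega$ require that $b$ occurs and that the number of letters $a_i$ before the first $b$ is divisible by $n$. The roots of $R_{L_i}$ form an aligned family of size $n+2$, while the intersection of the $L_i$ has $n^k+2$ residuals.

The next theorem is proved in Appendix A, which also recalls layered automata and FDFAs.

**Theorem 18.** Each of the following can be turned in polynomial time into an equivalent signed automaton whose family is aligned and has at most the stated size.

1. A consistent layered automaton with $n$ states in all layers together: size $n$.
2. A DPW with $n$ states and $d$ priorities: size $dn$.
3. An HD Büchi or HD co-Büchi automaton with $n$ states: size $2n$.
4. A saturated FDFA with $n$ leading states and $m$ progress states in total: size $n(m+1)$.

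Combining Theorems 17 and 18, and applying Theorem 12 with $k\le2$ at every connective, we obtain the compositional guarantee.

**Corollary 19.** Consider a Boolean formula over automata of the kinds in Theorem 18, with translated sizes $n_1,\dots,n_k$. The minimal signed automaton of each subformula has size at most the product of the $n_i$ of the distinct automata occurring in it. All these minimal automata can be computed bottom-up, in time polynomial in the input and in the size of the largest of them.

### 6.2 Further Operations and Limits

Quantifiers correspond to projection. The following result is proved in Appendix B.

**Theorem 20.** Let $\mathcal A$ be a signed automaton of size $n$, and let $h:\Sigma\to\Gamma$ be a map between alphabets. Then $\mu(h(L(\mathcal A)))\le2^{O(n^4)}$. The minimal automaton for $h(L(\mathcal A))$ is computable in time $2^{O(n^4)}$ times a polynomial in the alphabet sizes.

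Signed automata can be used for probabilistic verification without determinization, as shown in Appendix C.

**Theorem 21.** Given a finite Markov decision process and a signed automaton, the maximal probability that the trace of the process is accepted is computable in polynomial time.

The last two statements are proved in Appendix D. The first shows that the translations of Theorem 18 cannot be reversed efficiently. The second shows that $\mu(L_i)$ cannot be replaced by $|\mathcal A_{L_i}|$ in Theorem 17.

**Proposition 22.**

1. For every $m$, there is an intersection of two one-state DPWs with $O(m)$ priorities that has a signed automaton of size $O(m^2)$, while every HD parity automaton and every consistent layered automaton for it has at least $\binom{2m}{m}$ states.
2. There are languages with signed automata of size $O(m)$ whose saturated FDFAs have $2^{\Omega(m)}$ states.

**Proposition 23.** For every $k$, there are signed automata of sizes $O(k^2)$ and $2$ whose intersection needs a signed automaton of size at least $2^k-1$.

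## 7 Discussion / Conclusion

The hardness results of [1] show that minimizing after every step requires leaving the classical ω-automata. We have shown that the product bound need not be given up as well. Starting from the usual automata, one can combine, minimize and compare ω-regular languages with the size guarantee known from DFAs. The running time is governed by the minimal automata that actually arise.

We have not obtained a canonical model whose Boolean operations are polynomial in the sizes of arbitrary operands from that same model. Proposition 23 excludes this for signed automata, and we leave open whether another model as succinct as DPWs achieves it. If a polynomial bound on each step is required, the algorithm of Theorem 12 can be stopped once it has produced more than $N$ states. One then keeps the unevaluated combination, which still has an emptiness test polynomial in $N$.

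Two-player games are harder than Markov decision processes in this setting. They are PSPACE-hard already for Zielonka DAGs [18]. Some hardness is unavoidable in any model that intersects two DPWs in polynomial time, because games with a conjunction of two parity conditions are coNP-hard [13].

## A Proof of Theorem 18

It suffices to construct the aligned families. A test loop gives, for each member, a short ultimately periodic word that the member decides. One membership test in the given automaton then determines its label.

**Layered automata.** A layered automaton [12] consists of transition systems $T_1,\dots,T_d$ with morphisms $T_{i+1}\to T_i$, where $T_1$ is a leader. The preimages of a state are its *children*, and $\lambda$ denotes the composite morphism to $T_1$.

Say that $q\in T_i$ *settles* $w$ if $T_i$ has an infinite run on $w$ from $q$, and no suffix of this run is the image of an infinite run of $T_{i+1}$. In [12] this is called strong acceptance for even $i$ and strong rejection for odd $i$. We use the following property of a consistent layered automaton for $L$:

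> (∗) The leader $T_1$ respects $L$. If $q\in T_i$ settles $w$, then $w\in L_{\lambda(q)}$ exactly if $i$ is even.

We show that, under (∗), the SCCs of all layers form an aligned family. Given $(C,c,v)$, let $q\in T_i$ be a deepest descendant of $c$, possibly $c$ itself, at which some power $v^j$ is a loop.

No child of $q$ has an infinite run on $v^\omega$. Otherwise, this run would visit children of $q$ after every block $v^j$, and a repeated child would be a deeper choice. So some power $z$ of $v^j$ kills all children of $q$.

Whenever $q\cdot x=q$, the state $q$ thus settles $(zx)^\omega$. By (∗), $z$ is a witness, and the SCC of $q$ has sign $[v^\omega\in L_{\lambda(c)}]$. The composite morphism maps this SCC into $C$, which gives the required lift.

**Parity automata.** Let $T_i$ be the restriction of the DPW to the priorities $\ge i$, with identity maps as morphisms. Property (∗) is immediate, and there are $dn$ states.

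**History-deterministic automata.** By [2, 20], an HD co-Büchi automaton can be turned in polynomial time, without adding states, into an equivalent one with the following properties. All states are reachable, the transitions that are not rejecting are deterministic, and $L(q')=a^{-1}L(q)$ for every transition from $q$ to $q'$ on $a$. Equivalence of its states is decidable in polynomial time.

Let $T_1=R_L$, which has at most $n$ states. Let $T_2$ consist of the transitions that are not rejecting, with the morphism $q\mapsto L(q)$. An infinite run of $T_2$ is accepting, and every accepting run ends in an infinite run of $T_2$. This gives (∗) with at most $2n$ states.

An HD Büchi automaton can be complemented in polynomial time into an HD co-Büchi automaton with no more states [3]. A family that is aligned for a language is also aligned for its complement.

**Families of DFAs.** A saturated FDFA for $L$ consists of a leader $R$ and a *progress* DFA $N_r$ for each $r\in R$. Whenever $v$ is a loop at $r=R(u)$, the DFA $N_r$ accepts $v$ exactly if $uv^\omega\in L$. Words with the same leading state thus have residuals that agree on ultimately periodic words, so $R$ respects $L$.

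Let $P_r$ be the set of loops $v$ at $r$ with $v^\omega\in L_r$. For nonempty words, put $x\sim_r y$ if $r\cdot x=r\cdot y$ and $xz\in P_r\Leftrightarrow yz\in P_r$ for all $z\in\Sigma^*$. The classes form a transition system $T_r$ with $\lambda([x]_r)=r\cdot x$. It has at most $n|N_r|$ states and is computed by DFA minimization. Our family consists of the roots and the SCCs of all $T_r$.

If $q\cdot x=r$, then $[y]_r\mapsto[xy]_q$ is a well-defined morphism $T_r\to T_q$. Indeed, by (1),

$$xyz\in P_q\iff r\cdot yz=q\ \text{ and }\ yzx\in P_r.$$

Now consider $(C,c,v)$, and let $r=\lambda(c)$. Choose $j\ge1$ such that $v^j$ is a loop at $d=[v^j]_r$, and let $D$ be the SCC of $d$. If $d\cdot x=d$, then $v^jx\sim_r v^j$, so $v^jx\in P_r$ exactly if $v^j\in P_r$. Hence $D$ has sign $[v^\omega\in L_r]$.

If $C$ is a root, then $\lambda$ maps $D$ into $C$ and $d$ to $c$. Otherwise $c=[x]_q$ for some $x$ and $q$, and the morphism above does so. In both cases we have the required lift. ∎

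## B Proof of Theorem 20

Let $\mathcal A=\langle R,\mathcal C,\sigma\rangle$ and $K=h(L(\mathcal A))$. Let $Q$ be the disjoint union of the members of $\mathcal C$, so that $|Q|\le n$. Add a symbol $\bot$, put $d\cdot x=\bot$ if $x$ kills $d$ in its member, and put $\bot\cdot x=\bot$.

The *profile* of $y\in\Gamma^+$ consists of two relations:

- on $R$, the pairs $(r,r\cdot x)$ with $h(x)=y$;
- on $Q\times(Q\cup\{\bot\})$, the steps $(c,d)\to_y(c\cdot x,d\cdot x)$ with $h(x)=y$ and $c\cdot x\ne\bot$.

Profiles compose as relations, and there are $2^{O(n^4)}$ of them. Let $R'$ be the subset leader given by $R'(u)=\{R(x):h(x)=u\}$.

We claim that $uy^\omega\in K$ exactly if some member $C$ with label 1 has a state $c$ such that

1. $\lambda(c)\in R'(uy^i)$ for some $i\ge0$;
2. $(c,\bot)\to_y^+(c,\bot)$;
3. $(c,d)\to_y^+(c,\bot)$ for every member $D\sqsubset C$ and every $d\in D$ with $\lambda(d)=\lambda(c)$.

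Suppose that $uy^\omega\in K$. Its preimages in $L(\mathcal A)$ form a nonempty ω-regular language, so one of them is ultimately periodic. Let $C$ decide it. After lengthening the prefix and the period, we can write it as $x_0x^\omega$, where $h(x_0)=uy^i$, $h(x)$ is a power of $y$, and $x$ is a loop at some $c\in C$ with $\lambda(c)=R(x_0)$. This gives conditions 1 and 2. No member $D\sqsubset C$ traps the word, so each state $d$ in condition 3 is killed by a power of $x$.

Conversely, assume the three conditions. The loops at $c$ whose image is a power of $y$ form a nonempty set that is closed under concatenation. Each state $d$ in condition 3 is killed by one of these loops. If such a state survives one of the loops, it moves to another such state. Killing the survivors one at a time gives a single loop $x$ of this kind that kills all of them. Choose $x_0$ according to condition 1. Then $C$ decides $x_0x^\omega$, which is therefore an accepted preimage of $uy^\omega$.

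The three conditions depend only on $R'(u)$ and the profile of $y$, and they are checked by graph reachability. We obtain a saturated FDFA for $K$ with leader $R'$, whose progress DFAs track the profile and accept according to the claim. It has size $2^{O(n^4)}$. Theorem 18 and Corollary 13 complete the proof. ∎

## C Proof of Theorem 21

Let $M$ be a Markov decision process with rational probabilities in which each state $s$ carries a letter $\ell(s)$. The trace of a path consists of the letters of the states that it leaves.

An *end component* is a set of states with a nonempty set of actions for each, which is closed under the successors of these actions and strongly connected through them. We use three standard facts [5, Section 10.6]. Maximal end components are computable in polynomial time. So are maximal reachability probabilities, and they are attained. Under every strategy, the recurring state-action pairs almost surely form an end component.

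For a transition system $T$, let $M\times T$ move from $(s,t)$ to $(s',t\cdot\ell(s))$ whenever $M$ moves from $s$ to $s'$. It moves to a sink if $t\cdot\ell(s)$ is undefined.

Let $C$ be a member with label 1, and let $E$ be a maximal end component of $M\times C$ other than the sink. Call $E$ *winning* if the following holds for all $(s,c)\in E$, all members $D\sqsubset C$, and all $d\in D$ with $\lambda(d)=\lambda(c)$: the trace of some path of $E$ from $(s,c)$ kills $d$. This is decidable by graph reachability.

Let $W$ be the set of pairs $(s,\lambda(c))$ with $(s,c)$ in a winning end component. We show that the required value is the maximal probability of reaching $W$ in $M\times R$.

From a state of $W$, choose a corresponding $(s,c)\in E$ and play the actions of $E$ uniformly at random. Then $C$ traps the trace. Killing states one at a time, as in Lemma 3, gives a cycle of $E$ at $(s,c)$ whose trace kills all the states $d$ above. This cycle is almost surely traversed infinitely often. So almost surely no $D\sqsubset C$ traps the trace, and the trace is accepted.

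Conversely, fix a strategy. For a time $i$ and a state $c$ of a member $C$, follow the play in $M\times C$ from time $i$, starting in $c$. There are countably many such choices. So almost surely the recurring state-action pairs form an end component for all of them at once.

Consider such a play whose trace is accepted, and let $C$ decide the trace. For a choice of $i$ and $c$ that witnesses trapping, the play eventually stays in a maximal end component $E$ of $M\times C$ other than the sink.

Suppose that $E$ is not winning. Then from some state of $E$, a matching state of some $D\sqsubset C$ survives all paths of $E$. By strong connectivity, every state of $E$ has such a state in $D$. So $D$ traps the trace, which is a contradiction. Hence almost every accepted play visits $W$. ∎

## D Proofs of Propositions 22 and 23

**Proof of Proposition 22, item 1.** Over the alphabet $\{0,\dots,2m\}^2$, let $L$ require that the least recurring value is even in both coordinates. Put $X_{i,j}=\{i,\dots,2m\}\times\{j,\dots,2m\}$.

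For even $i$ and $j$, the exceptions to $X_{i,j}$ are $X_{i+1,j}$ and $X_{i,j+1}$, as far as these are nonempty. Their only exceptions are $X_{i+2,j}$ and $X_{i,j+2}$, respectively. So $|\mathcal A_L|\le(2m+1)^2$. Unfolding this DAG gives the Zielonka tree, which has $\binom{2m}{m}$ leaves. Every HD parity automaton for a Muller language has at least as many states as its Zielonka tree has leaves [11].

For a layered automaton, we assign to each tree node $X$ an SCC $C$ of some layer with $C{\downarrow}\equiv X$. Lemma 7 provides one for the root. Given $C$ for $X$ and a child $X'$, every state of $C$ can read all of $X^*$. Let $G$ be a bottom SCC of the restriction of $C$ to $X'$, so that $G{\downarrow}\equiv X'$. Take a test loop in $G$ for the SCCs of all layers, and extend it to a loop that uses all letters of $X'$.

Appendix A lifts this loop to an SCC $D$ that descends from $C$ and has the sign of $X'$. The test loop ensures $G\sqsubseteq D$. The set of letters of $D$ therefore lies between $X'$ and $X$, and it has the sign of $X'$. By maximality it equals $X'$, so $D{\downarrow}\equiv X'$.

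The ancestors of an SCC have nested sets of letters, whereas different branches of the tree pass through incomparable siblings. Different leaves therefore receive different SCCs. ∎

**Proof of Proposition 22, item 2.** There are HD co-Büchi automata with $O(m)$ states for which every equivalent deterministic co-Büchi automaton has $2^{\Omega(m)}$ states [20]. By Theorem 18, it suffices to turn a saturated FDFA for a co-Büchi language $L$ into a deterministic co-Büchi automaton of polynomial size. The construction follows the idea of [7, 21].

Use the notation of Appendix A, and call $x$ *live* at $r$ if $xz\in P_r$ for some $z$. This depends only on $[x]_r$. The automaton stores the leading state $r$ at its last reset and the class of the word $x$ read since then, with a separate state for empty $x$. When $x$ ceases to be live, it takes a rejecting transition and resets. Its size is polynomial in that of the FDFA.

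Let $B$ be any deterministic co-Büchi automaton for $L$. If $w\in L$, then the run of $R\times B$ eventually stays in an SCC of the transitions that are not rejecting. Every later factor extends to a loop in this SCC and is thus live. So there are finitely many resets.

Conversely, suppose that the last reset happens at $r$, so that all prefixes $x$ of the remaining suffix $w'$ are live. For each $x$, we have $(xz)^\omega\in L_r$ for a loop $xz$ at $r$. Hence some state of $B$ with language $L_r$ reads $x$ without a rejecting transition. One state does so for infinitely many prefixes, and therefore $w'\in L_r$. ∎

**Proof of Proposition 23.** Let

$$H_i=\{x_1,\dots,x_k,z_{i+1},\dots,z_k\}\quad(0\le i\le k),\qquad E_i=H_{i-1}\setminus\{x_i\}\quad(1\le i\le k).$$

Let $B_1,\dots,B_{2k}$ be the list $H_k,E_k,H_{k-1},E_{k-1},\dots,H_1,E_1$. The alphabet is $H_0\cup\{t_1,\dots,t_{2k}\}$.

The first automaton has a one-state leader, whose root has label 0, and components $Y_1,\dots,Y_{2k}$. The component $Y_m$ has the states $1,\dots,m$. State $j$ loops on $B_j$, and for $j\le m$ the letter $t_j$ leads from every state to $j$. The label of $Y_m$ is 1 exactly if $m$ is even.

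We have $Y_m\sqsubset Y_{m+1}$, with strictness witnessed by $t_{m+1}$. Also, $Y_{2k}$ is strictly below the root, because $t_{2k}x_1$ kills all its states. The members form a chain, so this is a signed automaton, and its size is $O(k^2)$. The second automaton requires that the letters $t_j$ occur finitely often, and it has size 2.

The intersection is a Muller language. A set $X\subseteq H_0$ of recurring letters is accepted exactly if the first $B_j$ containing it exists and is some $E_i$. This means that $X$ contains some $z_i$, and $x_i\notin X$ for the least such $i$.

For nonempty $I\subseteq\{1,\dots,k\}$, put

$$X_I=\{x_j:j\notin I\}\cup\{z_j:j\ge\max I\}.$$

The exceptions to the root are the sets $X_{\{i\}}$. If $i=\max I<k$, then the only exception to $X_I$ is $X_I\setminus\{z_i\}$. The exceptions to that set are the sets $X_{I\cup\{j\}}$ with $j>i$. Hence all $2^k-1$ sets $X_I$ are essential, and Theorem 9 gives the bound. ∎
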